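\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat E}
\DeclareMathOperator{\topk}{top}

\title{Optimal Lipschitz Unimodal Regression on Paths and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given values on the vertices of a tree, their Lipschitz unimodal regression is the closest function, in squared error, that rises toward a single peak and changes by at most $\gamma$ across each edge. The location of the peak is part of the output. Agarwal, Phillips and Sadri computed this regression in $O(n\log^2 n)$ time on paths and $O(n\log^3 n)$ time on trees. We give a deterministic $O(n\log n)$ algorithm for all trees. We also prove an $\Omega(n\log n)$ lower bound for algebraic computation trees that holds already on paths. The complexity of both problems is therefore $\Theta(n\log n)$.
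\end{abstract}

\section{Introduction}

Measured elevations contain noise, and noise creates peaks and pits that are not part of the terrain. One remedy is to refit the heights along a tree embedded in the terrain so that they vary monotonically toward one vertex. A plain monotone fit is a step function, so one also limits the change across each edge. If the distinguished vertex is given, this is a convex problem. If it is not, there are $n$ convex problems to compare. We show that all $n$ of them can be solved within the best time bound known for one.

\paragraph{Problem statement.}
Let $T=(V,A)$ be a tree with $n$ vertices, with values $t:V\to\R$, weights $w:V\to\R_{>0}$, and a bound $\gamma_e\ge0$ for each edge $e$. For $r\in V$, let $\Gamma_r$ be the set of functions $s:V\to\R$ such that
\[
0\le s(v)-s(u)\le\gamma_e\qquad\text{for every edge $e=\{u,v\}$ with $v$ closer to $r$ than $u$.}
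\]
Put
\[
\xi_r=\min_{s\in\Gamma_r}\ \sum_{v\in V}w(v)\,(s(v)-t(v))^2 .
\]
The minimizer is the \emph{Lipschitz isotonic regression} (LIR) of $t$ with root $r$. A \emph{Lipschitz unimodal regression} (LUR) is the LIR for a root that minimizes $\xi_r$. The bounds are \emph{uniform} if $\gamma_e=\gamma$ for all $e$. With uniform bounds and unit weights, this is the $\gamma$-LUR problem solved in~\cite{APS}. The case $\gamma=\infty$ is covered by taking $\gamma=\max t-\min t$.

We work on a real RAM with arithmetic and comparisons on reals, and with the standard operations, including multiplication, on $O(\log n)$-bit integers. Reals cannot be rounded to integers. For each $n$, a program in this model unrolls into an algebraic computation tree.

\paragraph{Related work.}
Agarwal, Phillips and Sadri~\cite{APS} compute the LIR of a rooted tree in $O(n\log n)$ time. They compute the LUR in $O(n\log^2n)$ time on a path and in $O(n\log^3n)$ time on a tree. To our knowledge these bounds have not been improved, and no superlinear lower bound was known. Without the Lipschitz constraint, Stout~\cite{Stout} solves the unimodal problem on a path in $O(n)$ time. Later work treats isotonic regression on directed acyclic graphs~\cite{KRS}, total variation on trees~\cite{KPR}, isotonic regression on paths with varying bounds~\cite{HTY}, and shape constraints under the $L_\infty$ norm~\cite{DGRW}. None of it addresses the choice of the root in a least-squares fit on a tree.

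We take from~\cite{APS} the dynamic program, the idea of storing its functions in search trees with lazy transformations, and the plan of moving the root along heavy and light edges. We also use batched tree updates~\cite{BT}, path copying~\cite{DSST}, doubling search~\cite{BY}, and the classical amortization of finger searches that split a list, as in~\cite{HMRT}. Searching several lists at once by discarding an extreme probe is in the tradition of~\cite{FJ,OvL}. Our way of passing a search interval from one list to the next resembles fractional cascading~\cite{CG}.

\paragraph{Our results.}
We compute all the values $\xi_r$, and an LUR, in $O(n\log n)$ time on a path (Section~\ref{sec:path}) and in $O(n\log n)$ time on a tree (Section~\ref{sec:tree}). Both algorithms are deterministic and allow weights. The first allows arbitrary bounds $\gamma_e$. The second is for uniform bounds, and takes $O(n\log n\log\log n)$ time for arbitrary ones. In Section~\ref{sec:lower} we prove that $\Omega(n\log n)$ operations are necessary, even on a path with unit weights and uniform bounds. Thus both algorithms are optimal, and the Lipschitz constraint makes unimodal regression on a path strictly harder.

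In the tree algorithm, each $\xi_r$ is the minimum of a sum of $O(\log n)$ functions stored in different search trees. Searching each tree from its root would take $\Theta(\log^2n)$ steps in all. We instead reuse the minimizers found earlier, both as points where a partial sum is already known and as starting positions for new searches. This leaves $O(\log n)$ amortized steps per root. With uniform bounds, the order of the relevant breakpoints can be precomputed, and each step then takes constant time.

\section{Energy Functions}

Call $f:\R\to\R$ \emph{regular} if it is convex, continuously differentiable and piecewise quadratic. For $z\in\R$ and $\gamma\ge0$, define the \emph{stretch} of $f$ at $z$ by
\[
S_{z,\gamma}f(x)=
\begin{cases}
f(x) & x\le z,\\
f(z)+f'(z)(x-z) & z<x\le z+\gamma,\\
f(x-\gamma)+\gamma f'(z) & x>z+\gamma .
\end{cases}
\]

\begin{lemma}\label{lem:stretch}
The map $S_{z,\gamma}$ is linear and preserves regularity. If $z$ minimizes the regular function $f$, then $S_{z,\gamma}f(x)=\min_{x-\gamma\le y\le x}f(y)$.
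\end{lemma}
\begin{proof}
Linearity and the continuity of $S_{z,\gamma}f$ are immediate. Its derivative on the three ranges is $f'(x)$, $f'(z)$ and $f'(x-\gamma)$, so it is continuous and nondecreasing. If $z$ minimizes $f$, then $f'(z)=0$, and the minimum over $[x-\gamma,x]$ is attained at the point nearest to $z$.
\end{proof}

Let $q_v(x)=w(v)(x-t(v))^2$, and let $E_r(x)$ be the least error of a function $s\in\Gamma_r$ with $s(r)=x$. For an edge $e=\{u,v\}$, let $E_{u\to v}(x)$ be the same quantity for the component of $u$ in $T-e$, with root $u$. Put $\hE_{u\to v}(x)=\min_{x-\gamma_e\le y\le x}E_{u\to v}(y)$. Different branches at a vertex are independent, so
\begin{equation}\label{eq:rec}
E_{u\to v}=q_u+\sum_{u'\sim u,\ u'\ne v}\hE_{u'\to u},\qquad
E_r=q_r+\sum_{u\sim r}\hE_{u\to r},\qquad \xi_r=\min E_r .
\end{equation}
By induction and Lemma~\ref{lem:stretch}, each $E_{u\to v}$ and each $E_r$ is regular and strictly convex, and has a unique minimizer. If $z_{u\to v}$ is the minimizer of $E_{u\to v}$, then $\hE_{u\to v}=S_{z_{u\to v},\gamma_e}E_{u\to v}$.

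These minimizers determine the LIR for any root $r$ in $O(n)$ time. Let $s(r)$ minimize $E_r$. Then move away from $r$, and let $s(u)$ be the point of $[s(v)-\gamma_e,s(v)]$ nearest to $z_{u\to v}$. It therefore suffices to minimize all the functions in~\eqref{eq:rec}.

\section{Piece Lists}

We store functions in a variant of the affine composition tree of~\cite{APS}. A \emph{list} for a regular function $f$ is a partition of $\R$ into intervals $(\alpha,\beta]$, called \emph{pieces}, which may be empty. Their finite ends are the \emph{breakpoints}. Each piece stores $\beta$, the number $f'(\beta)$ if $\beta$ is finite, and a formula that gives $f$ and $f'$ on the closure $[\alpha,\beta]$. The formula is of one of two kinds:
\begin{itemize}
\item \emph{explicit}: a polynomial of degree at most two;
\item \emph{deferred}: $R(x-\tau)+c$, where $R$ is a regular function associated with the whole list but not stored in it. We call $\tau$ the \emph{shift} of the piece.
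\end{itemize}
Deferred pieces are needed only in Section~\ref{sec:tree}.

To \emph{cut} a list at $y$ is to replace the piece $(\alpha,\beta]$ containing $y$ by $(\alpha,y]$ and $(y,\beta]$, both with the old formula. A \emph{tag} $(a,p)$ consists of a real $a$ and a polynomial $p$ of degree at most two. It turns a formula $\phi(x)$ into $\phi(x-a)+p(x)$, moves the right end of the piece by $a$, and updates the stored derivative accordingly. Deferred pieces will only receive tags with constant $p$. Tags can be applied and composed in constant time.

We shall search lists for points $y$ that are not known in advance. A search proceeds by \emph{questions} of the form ``is $y\le b$?'', where $b$ is a breakpoint. It must produce each $b$, together with $f'(b)$, in constant time. It ends by reporting the piece that contains $y$, with both ends and its formula.

\begin{lemma}\label{lem:list}
A list with $N$ pieces can be stored so that the following hold.
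\begin{enumerate}
\item[(i)] A search takes $O(1+\log N)$ questions.
\item[(ii)] Given $y_1\le\dots\le y_k$ and the values $f'(y_i)$, we can cut at all $y_i$ and apply a separate tag to each of the $k+1$ resulting runs of pieces in $O(k+k\log(1+N/k))$ time. The old list remains available.
\item[(iii)] Given $m\ge1$, in $O(m)$ time we can divide the list into an array of $O(m)$ \emph{blocks} of consecutive pieces, each with its right end and the derivative there. A search within a block takes $O(1+\log(1+N/m))$ questions.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep the pieces at the leaves of a $(2,3)$-tree. Each node holds a tag that applies to its whole subtree, and a copy of the right end and derivative of its last leaf. Descending from the root while composing tags gives (i).

For (ii), traverse the union of the $k$ search paths from left to right, copying its nodes and pushing their tags down. The levels with fewer than $k$ nodes contain $O(k)$ nodes in all. There are $O(1+\log(1+N/k))$ other levels, so the size of the union is within the stated bound. Each subtree hanging off the union lies in one run and receives the tag of that run at a copy of its root. Cut and tag the leaves reached. Then, from the bottom up, split every node with $d>3$ children into $\lfloor d/2\rfloor$ nodes. A node with $e$ additional children passes at most $(e+1)/2$ additional nodes to its parent. Summing over the levels, the splitting costs $O(k)$ plus a constant times the size of the union.

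For (iii), the blocks are the nodes of the highest level that has at least $m$ nodes, or the leaves if there is no such level. There are at most $3m$ of them, there are $O(m)$ nodes above them, and their height is at most $\log_2(1+N/m)$.
\end{proof}

Part (ii) gives the two updates we need. To \emph{add} an explicit list $g$ to an explicit list $f$, cut $f$ at the breakpoints of $g$, and tag each run with the corresponding polynomial of $g$. To \emph{stretch} $f$ at $z$, given $f(z)$ and $f'(z)$, cut twice at $z$. Tag all pieces after the empty piece between the two cuts with $(\gamma,\gamma f'(z))$, and replace that empty piece by the explicit piece $(z,z+\gamma]$. A stretch takes $O(1+\log N)$ time. The old breakpoints that it moves are exactly those that are at least $z$.

\begin{lemma}\label{lem:gallop}
Consider $k$ successive searches for a block in an array of $B$ blocks. Suppose each search is given indices $\lambda\le\mu$ such that its target lies in $[\lambda,\mu]$ and no earlier target lies strictly between $\lambda$ and $\mu$. Then all the searches can be done with $O(B+k)$ questions.
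\end{lemma}
\begin{proof}
Let $i$ be the target and $\delta=\min(i-\lambda,\mu-i)$. Ask one question at the middle of $[\lambda,\mu]$, search by doubling from the end on the side of the target, and finish by bisection. This takes $O(1+\log(1+\delta))$ questions. The target is at distance at least $\delta$ from all earlier targets. Hence the searches with $\delta\ge2^a$ have targets at least $2^a$ apart, and there are at most $2B/2^a$ of them. Summing over $a\ge0$ gives $\sum\log(1+\delta)=O(B)$.
\end{proof}

\section{LUR on Paths}\label{sec:path}

We first show how to minimize a sum of lists without adding them. Let $\Phi$ be regular and strictly convex, with minimizer $x^*$. A \emph{cursor} is a search for $x^*$ that is waiting for the answer to a question. We maintain an interval $I=(\alpha,\beta]$ containing $x^*$, a convex polynomial $Q$ of degree at most two, and cursors on lists for regular functions $f_1,\dots,f_k$, such that
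\begin{equation}\label{eq:inv}
\Phi=Q+f_1+\dots+f_k\quad\text{on } I.
\end{equation}
Let $b_i$ be the breakpoint in the pending question of cursor $i$. Put $b^-=\min b_i$, $b^+=\max b_i$ and $\Sigma=\sum f_i'(b_i)$.

\begin{lemma}\label{lem:step}
Given $I$, $Q$, $b^-$, $b^+$ and $\Sigma$, we can answer the question at $b^-$ or the question at $b^+$ in constant time.
\end{lemma}
\begin{proof}
If $b^-\le\alpha$ then $x^*>b^-$, and if $b^+\ge\beta$ then $x^*\le b^+$. Otherwise all $b_i$ are interior to $I$. Since $Q'$ and all $f_i'$ are nondecreasing,
\[
\Phi'(b^-)\ \le\ Q'(b^+)+\Sigma\ \le\ \Phi'(b^+).
\]
If the middle term is nonnegative then $x^*\le b^+$. If it is negative then $x^*>b^-$.
\end{proof}

When a cursor ends in an explicit piece, we intersect $I$ with the piece, add its polynomial to $Q$, and discard the cursor. The piece is nonempty, so this polynomial is convex, and~\eqref{eq:inv} is preserved. When no cursor remains, $\Phi=Q$ on $I$. Since $I$ has nonempty interior and contains $x^*$, the polynomial $Q$ is strictly convex and $Q'(x^*)=0$. This gives $x^*$ and $\Phi(x^*)$. In particular, a sum of $O(1)$ explicit lists with $O(n)$ pieces can be minimized in $O(\log n)$ time.

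Now let $T$ be the path $v_1,\dots,v_n$. Compute the lists $\hE_{v_i\to v_{i+1}}$ from left to right. Each is obtained from the previous one by adding $q_{v_i}$, minimizing and stretching, in $O(\log n)$ time. Compute the lists $\hE_{v_{i+1}\to v_i}$ from right to left in the same way. All of these lists remain available, and each $E_r$ is the sum of $q_r$ and at most two of them. This proves the following.

\begin{theorem}\label{thm:path}
On a path with $n$ vertices, arbitrary positive weights and arbitrary bounds $\gamma_e$, all the values $\xi_r$ and an LUR can be computed in $O(n\log n)$ time.
\end{theorem}

\section{LUR on Trees}\label{sec:tree}

Fix a vertex $\rho$ and hang $T$ from it. Replace each vertex $v$ with $d>2$ children by a chain of $d-1$ copies, joined by edges with bound $0$, and distribute the children among the copies. Each copy gets value $t(v)$ and weight $w(v)/(d-1)$. The copies must take equal values, so no $\xi_r$ changes, and $n$ at most doubles. We may thus assume that every vertex has at most two children. Uniform bounds now means that $\gamma_e\in\{0,\gamma\}$, and we may assume $\gamma>0$.

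Let $T_v$ be the subtree below $v$. At each internal vertex, call a child with the largest subtree \emph{heavy}, and the other child, if any, \emph{light}. The edges to heavy children form \emph{heavy paths}~\cite{ST}. Suppose the route from $\rho$ to a vertex meets the heavy paths $P_1,\dots,P_h$, and let $n_j$ be the size of the subtree below the top vertex of $P_j$. Then $n_{j+1}\le n_j/2$, so $h=O(\log n)$ and
\begin{equation}\label{eq:tele}
\sum_{j<h}\bigl(1+\log(n_j/n_{j+1})\bigr)=O(\log n).
\end{equation}
Call a cost incurred at the light edge from $P_j$ to $P_{j+1}$ \emph{affordable} if it is $O\bigl(n_{j+1}(1+\log(n_j/n_{j+1}))\bigr)$. Spread such a cost over the $n_{j+1}$ vertices below the edge. By~\eqref{eq:tele}, an affordable cost at every light edge amounts to $O(n\log n)$ in total.

\paragraph{Upward pass.}
For $v\ne\rho$ with parent $p$, let $U_v=\hE_{v\to p}$, and let $U$ be zero for a missing child. As in~\cite{APS}, we compute explicit lists for these functions from the leaves up. At $v$ we add the list of the light child and $q_v$ to the list of the heavy child, find $z_{v\to p}$, and stretch. The list $U_v$ has $O(|T_v|)$ pieces, so the additions are affordable by Lemma~\ref{lem:list}(ii). The pass takes $O(n\log n)$ time, and we keep all its lists.

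\paragraph{Downward pass.}
We process the heavy paths recursively. While $P_h$ is being processed, each of $P_1,\dots,P_h$ has a \emph{frame}. Frame $h$ is \emph{current} and the others are \emph{frozen}. Frame $j$ holds an explicit list $L_j$, initially zero, and a second list $W_j$. The list $W_1$ is initially zero and explicit. For $j\ge2$, the deferred pieces of $W_j$ refer to $R_j=E_{p\to a}$, where $a$ is the top vertex of $P_j$ and $p$ is its parent. Initially $W_j=R_j$, stored as one deferred piece.

We walk down $P_j$. Let $v$ have parent $p$, heavy child $v'$ and light child $u$. On arrival at $v$ we have $W_j+L_j=E_{p\to v}$, or $W_j+L_j=0$ if $v=\rho$. We do the following.
\begin{enumerate}
\item If $v\ne\rho$, minimize $W_j+L_j$ to obtain $z_{p\to v}$, and stretch both $W_j$ and $L_j$ there by $\gamma_{\{p,v\}}$. In any case, add $q_v$ to $L_j$.
\item Minimize $W_j+L_j+U_{v'}+U_u$, which is $E_v$.
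\item If $u$ exists, put $H_j=U_{v'}$ and \emph{freeze} frame $j$. Process the heavy path of $u$ in frame $j+1$. Then \emph{thaw} frame $j$ and add $U_u$ to $L_j$.
\end{enumerate}
By~\eqref{eq:rec} and the linearity of stretching, the identity in step 2 holds and the invariant is restored at $v'$. For the same reason, while frame $j$ is frozen,
\begin{equation}\label{eq:frame}
R_{j+1}=E_{v\to u}=W_j+L_j+H_j .
\end{equation}
Each of these three lists represents a regular function. They do not change during the freeze. On freezing, we divide each of them into blocks by Lemma~\ref{lem:list}(iii), with $m=n_{j+1}$.

We call the minimizations in steps 1 and 2 \emph{queries}. There are at most two per vertex.

\paragraph{Remembering earlier queries.}
A query issued in frame $h$, with minimizer $x^*$, has \emph{position} $y_h=x^*$ in that frame. If $y_j$ lies in a deferred piece of $W_j$ with shift $\tau$, we say that the query \emph{reaches} frame $j-1$, with position $y_{j-1}=y_j-\tau$. For each of these frames, a completed query $a$ records its position $y_j(a)$ and the derivative of $W_j$ there. If the frame is frozen, it also records which block of each of the three lists contains $y_j(a)$. Two \emph{dummy} queries have positions $-\infty$ and $+\infty$ in every frame, and record the first and the last blocks.

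Let $Z_j$ be the set of completed queries that reached frame $j$ during its present freeze. It is empty if frame $j$ is current. We add two rules to the downward pass.
\begin{itemize}
\item After a query issued in frame $h$, cut $W_h$ at its position.
\item On thawing frame $j$, cut $W_j$ once at the position of each member of $Z_j$.
\end{itemize}
Each deferred piece stores two queries, its left and right \emph{guards}. The guards of the initial piece are the dummies. When a deferred piece is cut for a query $a$, then $a$ becomes the right guard of the left part and the left guard of the right part. The two cuts made by the stretch in step 1 count as cuts for the query just answered. Every query causes at most three cuts in each $W_j$, so all lists of frame $j$ have $O(n_j)$ pieces.

\begin{lemma}\label{lem:part}
Let $j\ge2$, and translate each deferred piece of $W_j$ by the negative of its shift. The translates, in order, partition $\R$. A piece with guards $a,b$ has translate $(y_{j-1}(a),y_{j-1}(b)]$. The guards other than the dummies are exactly the members of $Z_{j-1}\setminus Z_j$.
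\end{lemma}
\begin{proof}
This holds when frame $j$ is created, since $Z_{j-1}$ is then empty. A query joins $Z_{j-1}$ exactly when its position in frame $j$ lies in a deferred piece. That piece is cut at this position, either at once or when frame $j$ thaws and $Z_j$ is emptied. No shift changes in between, so the cut divides the translate at the query's position in frame $j-1$.

A stretch replaces an empty piece by an explicit one. If the empty piece was deferred, its guard remains a guard of both neighbors. The later pieces move by the same amount as their shifts increase, so their translates do not change.
\end{proof}

When frame $j$ thaws, Lemma~\ref{lem:part} lets us read $Z_j$, sorted by position, from the guards of $W_{j+1}$. Discarding repetitions, this takes $O(n_{j+1})$ time. The derivatives needed for cutting have been recorded, so the thaw is affordable by Lemma~\ref{lem:list}(ii). Freezing and adding $U_u$ are affordable too, and each stretch takes $O(\log n)$ time. Apart from the queries, then, the downward pass takes $O(n\log n)$ time.

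Suppose a running query has position $y_j$ in frame $j$. A \emph{bracket} for it in that frame is a pair $(a,b)$, each a dummy or a member of $Z_j$, such that $y_j(a)<y_j\le y_j(b)$ and no member of $Z_j$ has its position strictly between $y_j(a)$ and $y_j(b)$. In the current frame, the dummies form a bracket.

\begin{lemma}\label{lem:bracket}
Given a bracket $(a,b)$ in frame $j$ and a deferred piece $J$ of $W_j$ containing $y_j$, we can find a bracket in frame $j-1$ in constant time.
\end{lemma}
\begin{proof}
Let $\tau$ be the shift of $J$. Let $a'=a$ if $y_j(a)\in J$, and let $a'$ be the left guard of $J$ otherwise. Define $b'$ in the same way from $b$ and the right guard.

A member of $Z_j$ with position in $J$ reached frame $j-1$ through $J$, because $W_j$ has not changed during the freeze. With Lemma~\ref{lem:part}, this shows that $a'$ and $b'$ are dummies or members of $Z_{j-1}$, and that
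\[
(y_{j-1}(a'),y_{j-1}(b')]+\tau\ =\ J\cap(y_j(a),y_j(b)] .
\]
The right side contains $y_j$, so $y_{j-1}(a')<y_{j-1}\le y_{j-1}(b')$.

Suppose that $c\in Z_{j-1}$ has its position strictly between those of $a'$ and $b'$. This position is interior to the translate of $J$, so $c$ is not a guard, and hence $c\in Z_j$. The translates are disjoint, so $c$ reached frame $j-1$ through $J$. Then $y_j(a)<y_j(c)<y_j(b)$, a contradiction.
\end{proof}

\paragraph{Answering a query.}
We use the procedure of Section~\ref{sec:path}. It starts with $I=\R$, $Q=0$, and a cursor at the root of each of the at most four lists being summed. All cursors use the coordinate $x$ of the current frame $h$. A list $f$ of frame $j$ is read as $f(x-\theta_j)$, where $\theta_h=0$ and the other offsets are found along the way.

The only new event is that the cursor on $W_j$ ends in a deferred piece, with formula $R_j(\,\cdot-\tau)+c$. We then intersect $I$ with the piece, add $c$ to $Q$, set $\theta_{j-1}=\theta_j+\tau$, and replace the cursor by three cursors on $W_{j-1}$, $L_{j-1}$ and $H_{j-1}$. By~\eqref{eq:frame}, this preserves~\eqref{eq:inv}. We compute a bracket in frame $j-1$ by Lemma~\ref{lem:bracket}. Each new cursor first finds its block by Lemma~\ref{lem:gallop}, starting from the two blocks recorded with the bracket. It then searches within that block.

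The list $W_1$ is explicit, so the procedure ends and returns $x^*$ and $\Phi(x^*)$. At that point we know the piece containing $y_j$ in every list of every frame reached, and the last piece found in a list $W_j$ is explicit. Using~\eqref{eq:frame}, we evaluate $W_j(y_j)$ and $W_j'(y_j)$ in increasing order of $j$, in constant time per frame. This supplies the record of the query and the values needed for the stretch in step 1.

\begin{lemma}\label{lem:count}
All queries together create $O(n\log n)$ cursors and ask $O(n\log n)$ questions.
\end{lemma}
\begin{proof}
A query creates $O(\log n)$ cursors and asks $O(\log n)$ questions in the current frame. Its searches within blocks ask $O(\log n)$ questions in all, by Lemma~\ref{lem:list}(iii) and~\eqref{eq:tele}.

It remains to count the searches for blocks. Fix one freeze of frame $j$ and one of its three arrays. The index of the block containing a point is a nondecreasing function of the point, so a bracket gives indices $\lambda,\mu$ as required by Lemma~\ref{lem:gallop}. The array has $O(n_{j+1})$ blocks and is searched at most $2n_{j+1}$ times. These searches therefore ask $O(n_{j+1})$ questions, which is affordable.
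\end{proof}

\paragraph{Choosing the next cursor.}
To apply Lemma~\ref{lem:step} we need $\Sigma$, which is updated in constant time per question, and the extremes $b^-$ and $b^+$. There are $O(\log n)$ cursors at any time. Keeping them in a balanced search tree costs $O(\log\log n)$ time per question, for arbitrary bounds $\gamma_e$. For uniform bounds we replace the breakpoints by integers.

\begin{lemma}\label{lem:label}
Given reals $z_1,\dots,z_n$ and $\gamma>0$, after $O(n\log n)$ preprocessing time we can compute in constant time an $O(\log n)$-bit label for any pair $(i,k)$ with integer $0\le k\le2n$. If $z_i+k\gamma<z_{i'}+k'\gamma$, then $(i,k)$ has a smaller label than $(i',k')$.
\end{lemma}
\begin{proof}
Sort the $z_i$, and start a new group at every gap larger than $2n\gamma$. If $z$ is the least member of the group of $z_i$, write $z_i-z=a_i\gamma+r_i$ with $a_i$ an integer and $0\le r_i<\gamma$. Since $0\le a_i\le2n^2$, bisection finds $a_i$ in $O(\log n)$ time. Sort the $r_i$. The label is the triple consisting of the number of the group, $a_i+k$, and the rank of $r_i$, ordered lexicographically.
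\end{proof}

We apply the lemma to the minimizers $z_{v\to p}$ of the upward pass. Call a breakpoint \emph{inherited} if it was created by a stretch in the upward pass, or is a copy of such a breakpoint made by an addition. In the coordinate of a query, an inherited breakpoint lies at $z_{v\to p}+k\gamma$ with $0\le k\le2n$. Indeed, each edge contributes at most one $\gamma$ to its displacement within its list, and at most one to $\theta_j$. We store $v$ and $k$ with the breakpoint, and keep every translation, shift and offset also as an integer multiple of $\gamma$. The label is then available in constant time.

Every breakpoint of a list $U_v$ or $H_j$ is inherited. A breakpoint of $L_j$ that is not inherited was created in step 1, together with a breakpoint of $W_j$ at the same place. The two stay together, because $L_j$ and $W_j$ undergo the same stretches.

At most one frame has a running cursor on its list $W_j$. We keep the at most four cursors of that frame separately. Any other cursor belongs to a frame $j$ for which $I$ lies within one piece of $W_j$. Whenever such a cursor poses a question, or leaves the separately kept group, we test whether its breakpoint is interior to $I$. If it is not, we answer the question at once from $I$. If it is, it is not a breakpoint of $W_j$, so it is inherited. We then store the cursor in a dictionary until the question is answered, under its label followed by the number of the cursor. The least and greatest keys, together with the separately kept cursors, give $b^-$ and $b^+$.

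P\u{a}tra\c{s}cu and Thorup~\cite{PT} show that a set of $s$ integers of $\omega$ bits can be maintained deterministically, on a RAM with word size $\omega$, under insertion, deletion and selection by rank in $O(1+\log s/\log\omega)$ time per operation. Here $s=O(\log n)$ and $\omega=\Theta(\log n)$, so each question takes constant time. With Lemma~\ref{lem:count}, this completes the proof of our main result.

\begin{theorem}\label{thm:tree}
On a tree with $n$ vertices, arbitrary positive weights and a uniform bound $\gamma$, all the values $\xi_r$ and a $\gamma$-LUR can be computed deterministically in $O(n\log n)$ time. With arbitrary bounds $\gamma_e$, they can be computed in $O(n\log n\log\log n)$ time.
\end{theorem}

\section{A Lower Bound for LUR on Paths}\label{sec:lower}

We use the theorem of Ben-Or~\cite{BenOr}: if an algebraic computation tree of depth $d$ decides membership in $Y\subseteq\R^N$, then $Y$ has $2^{O(d+N)}$ connected components. Such a tree may use arbitrary real constants. We construct a path on which one LUR computation tests whether each of many short vectors is close to a permutation.

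The weights are $1$, and by scaling we take $\gamma=1$. Let $n$ be large and odd. The vertices are $v_0,\dots,v_{n-1}$, and edge $e$ joins $v_{e-1}$ to $v_e$. Put $\delta_e=s(v_e)-s(v_{e-1})$. Then $s\in\Gamma_{v_r}$ if and only if $\delta$ lies in the \emph{box} of $v_r$, given by $\delta_e\in[0,1]$ for $e\le r$ and $\delta_e\in[-1,0]$ for $e>r$.

Given $c\in\R^{n-1}$, set $t(v_j)=(c_j-c_{j+1})/2$, with $c_0=c_n=0$. Then $\|s-t\|^2=\|s\|^2-c\cdot\delta+\|t\|^2$. For fixed $\delta$, the least value of $\|s\|^2$ is $\delta^{\top}K\delta$, where
\[
K_{ef}=\min(e,f)\,\bigl(n-\max(e,f)\bigr)/n
\]
is the Gram matrix of the centered indicator vectors of the sets $\{v_e,\dots,v_{n-1}\}$. Hence the optimal error is $\|t\|^2-g^*$, where $g^*$ is the maximum over all boxes of the concave function
\[
g(\delta)=c\cdot\delta-\delta^{\top}K\delta .
\]
We have $0<K_{ef}\le n/4$, and $K_{ef}\ge n/9$ if $e,f\in[n/3,2n/3]$. Changing one index by $1$ changes $K_{ef}$ by at most $1$.

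\paragraph{The construction.}
Let $\ell=\lfloor n^{1/10}\rfloor$ and $\sigma=\sqrt n$. Divide the edges into consecutive \emph{units} $1,\dots,M$. Each unit begins with a \emph{down edge} and ends with an \emph{up edge}. A \emph{plain} unit has no other edges. A \emph{loaded} unit has a \emph{segment} of $2\ell$ further edges between the two. Place $m=\Theta(n/\ell)$ loaded units, each followed by $3\ell$ plain units, so that all their edges lie in $[n/3,2n/3]$. Fill the rest of the path with plain units.

\emph{Candidate} $i$ is the last vertex of unit $i$, and candidate $0$ is $v_0$. Let $\pi^i$ be $1$ on the up edges of units $1,\dots,i$, let it be $-1$ on the down edges of units $i+1,\dots,M$, and let it be $0$ elsewhere. It lies in the box of candidate $i$, and $\pi^i-\pi^{i-1}$ is the indicator vector of the down and up edges of unit $i$. If segment $B$ lies in unit $i_B$, we call the candidates $i_B,\dots,i_B+\ell$ \emph{active} for $B$, and we put $p_B=\pi^{i_B+\ell}$.

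The input $y$ consists of a vector $y_B\in[1,\ell]^\ell$ for each segment $B$. Write each coordinate of $y_B$ on two edges of $B$, and let $\hat y_e$ be the number written on $e$. Let $\topk_k$ denote the sum of the $k$ largest coordinates of a vector, and let $\iota=(\ell,\ell-1,\dots,1)$. Define
\[
c_e=\begin{cases}
2(Kp_B)_e+\sigma\hat y_e & \text{if $e$ lies in segment $B$},\\
-\Lambda & \text{if $e$ is a down edge},\\
\Lambda+\beta_i & \text{if $e$ is the up edge of unit $i$}.
\end{cases}
\]
The difference $g(\pi^i)-g(\pi^{i-1})$ equals $\beta_i$ plus a number that depends only on $n$ and $i$. So for any $\Delta$, putting $\Theta_0=g(\pi^0)+\Delta$, we can choose the $\beta_i$ independently of $\Lambda$ and $y$ so that
\[
g(\pi^i)=\begin{cases}
\Theta_0-(p_B-\pi^i)^{\top}K(p_B-\pi^i)-2\sigma\topk_k(\iota) & \text{if } i=i_B+\ell-k,\ 0\le k\le\ell,\\
\Theta_0-\Delta & \text{if $i$ is not active}.
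\end{cases}
\]
We choose first $\Delta$ and then $\Lambda$ so large, depending only on $n$, that for all $y$:
\begin{enumerate}
\item[(a)] on $[-1,1]^{n-1}$, the derivative $\partial g/\partial\delta_e$ is positive for up edges and negative for down edges;
\item[(b)] $g<\Theta_0$ on the box of every vertex that is not an active candidate.
\end{enumerate}
Property (a) holds for large $\Lambda$. It implies that the maximizer in the box of candidate $i$ differs from $\pi^i$ only on segments. Such a difference changes $g$ by an amount bounded independently of $\Delta$ and $\Lambda$, so (b) holds for inactive candidates if $\Delta$ is large. In the box of a vertex that is not a candidate, the coefficient of $\Lambda$ in $g$ is at most $M-1$, whereas in $\Theta_0$ it is $M$. So (b) holds for these vertices if $\Lambda$ is large.

\begin{lemma}\label{lem:gain}
There is an absolute constant $C$ such that, for $i=i_B+\ell-k$ with $0\le k\le\ell$, the maximum of $g$ on the box of candidate $i$ is within $C\ell^3$ of
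\[
\Theta_0+2\sigma\bigl(\topk_k(y_B)-\topk_k(\iota)\bigr).
\]
\end{lemma}
\begin{proof}
Consider the points $\pi^i+x$, where $x$ is supported on $B$ and has entries in $[0,1]$. For an edge $e$ of another segment $B'$, the derivative of $g$ at such a point is
\[
\partial g/\partial\delta_e=\sigma\hat y_e+2\bigl(K(p_{B'}-\pi^i-x)\bigr)_e .
\]
If $B'$ precedes $B$, then $\pi^i-p_{B'}$ is a nonzero $0/1$ vector supported in $[n/3,2n/3]$. The derivative is then at most $\sigma\ell-2n/9<0$, and $\delta_e=0$ is the lower end of its range. If $B'$ follows $B$, then $p_{B'}-\pi^i$ is a $0/1$ vector with at least $6\ell$ ones in $[n/3,2n/3]$. The derivative is then at least $2(6\ell n/9-2\ell n/4)>0$, and $\delta_e=0$ is the upper end of its range. By these signs, (a) and concavity, the best of the points $\pi^i+x$ maximizes $g$ on the whole box.

Let $D=p_B-\pi^i$, a $0/1$ vector with $2k$ ones. On $B$ we have $c-2K\pi^i=2KD+\sigma\hat y$. Expanding $g$ and using the value of $g(\pi^i)$ gives
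\[
g(\pi^i+x)=\Theta_0-2\sigma\topk_k(\iota)+\sigma\,\hat y\cdot x-(x-D)^{\top}K(x-D).
\]
The vector $x-D$ has entries in $[-1,1]$ and is supported on $O(\ell)$ consecutive edges. Fix $e\in B$, and put $\kappa=K_{ee}\ge n/9$ and $\zeta=\sum_fx_f-2k$. Then $(x-D)^{\top}K(x-D)=\kappa\zeta^2+O(\ell^3)$.

Choosing $x$ to indicate the $2k$ largest entries of $\hat y$ on $B$ gives $\zeta=0$ and $\hat y\cdot x=2\topk_k(y_B)$. For every $x$ we have $\hat y\cdot x\le2\topk_k(y_B)+\ell|\zeta|$, and
\[
\sigma\ell|\zeta|-\kappa\zeta^2\le\sigma^2\ell^2/(4\kappa)=O(\ell^2).
\]
The two estimates prove the lemma.
\end{proof}

Let $Y\subseteq[1,\ell]^{\ell m}$ be the set of inputs $y$ such that $g^*\le\Theta_0+C\ell^3$ and every $y_B$ has the same sum and the same sum of squares as $\iota$.

\begin{lemma}\label{lem:comp}
For large $n$, the set $Y$ has at least $(\ell!)^m$ connected components.
\end{lemma}
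\begin{proof}
By (b) and Lemma~\ref{lem:gain}, $Y$ contains the $(\ell!)^m$ integer points in which every $y_B$ is a permutation of $\iota$. It suffices to show that every coordinate of every $y\in Y$ is at distance less than $1/2$ from an integer, since these points then lie in different components.

Let $a_1\ge\dots\ge a_\ell$ be the coordinates of some $y_B$, and put $S_k=\topk_k(\iota)-\topk_k(y_B)$. Then $S_0=S_\ell=0$, and Lemma~\ref{lem:gain} gives $S_k\ge-\eta$, where $\eta=C\ell^3/\sigma$. Summation by parts gives
\[
0=\sum_{k=1}^{\ell}(\iota_k-a_k)(\iota_k+a_k)=\sum_{k=1}^{\ell-1}S_k\,(1+a_k-a_{k+1}).
\]
The factors $1+a_k-a_{k+1}$ are at least $1$ and sum to at most $2\ell$. Hence $S_k\le2\ell\eta$ for all $k$, and
\[
|\iota_k-a_k|=|S_k-S_{k-1}|\le(2\ell+1)\eta=O(n^{-1/10}).\qedhere
\]
\end{proof}

The values $t$ are computed from $y$ with $O(n)$ operations, using constants that depend only on $n$. Given an LUR or its error, $O(n)$ further operations yield $g^*$ and decide whether $y\in Y$. Since $\ell m=O(n)$ and $\log\bigl((\ell!)^m\bigr)=\Omega(n\log n)$, Ben-Or's theorem gives the following.

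\begin{theorem}\label{thm:lower}
Fix $0<\gamma<\infty$ and let $n$ be odd. Every algebraic computation tree that computes a $\gamma$-LUR, or only its error, on a path with $n$ vertices and unit weights has depth $\Omega(n\log n)$.
\end{theorem}

\section{Conclusion}

Theorems~\ref{thm:path}, \ref{thm:tree} and~\ref{thm:lower} show that the $\gamma$-LUR problem has complexity $\Theta(n\log n)$ on both paths and trees. Two questions remain. For trees with arbitrary bounds $\gamma_e$, a factor $\log\log n$ separates our upper and lower bounds, and it comes only from finding the extreme cursors. Also, our lower bound relies on the freedom to choose the peak, so it leaves open whether the LIR of a path can be computed in $o(n\log n)$ time.

\begin{thebibliography}{99}

\bibitem{APS} P.~K. Agarwal, J.~M. Phillips, and B.~Sadri. Lipschitz unimodal and isotonic regression on paths and trees. In \emph{Proc. LATIN}, 2010. arXiv:0912.5182.

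\bibitem{BenOr} M.~Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. 15th ACM Symposium on Theory of Computing}, pages 80--86, 1983.

\bibitem{BY} J.~L. Bentley and A.~C. Yao. An almost optimal algorithm for unbounded searching. \emph{Information Processing Letters}, 5:82--87, 1976.

\bibitem{BT} M.~R. Brown and R.~E. Tarjan. A fast merging algorithm. \emph{Journal of the ACM}, 26:211--226, 1979.

\bibitem{CG} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1:133--162, 1986.

\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38:86--124, 1989.

\bibitem{DGRW} D.~Durfee, Y.~Gao, A.~B. Rao, and S.~Wild. Efficient second-order shape-constrained function fitting. arXiv:1905.02149, 2019.

\bibitem{FJ} G.~N. Frederickson and D.~B. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. \emph{J. Comput. Syst. Sci.}, 24, 1982.

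\bibitem{HMRT} K.~Hoffmann, K.~Mehlhorn, P.~Rosenstiehl, and R.~E. Tarjan. Sorting Jordan sequences in linear time using level-linked search trees. \emph{Information and Control}, 68:170--184, 1986.

\bibitem{HTY} L.~Hu, K.~Tian, and C.~Yang. Omnipredicting single-index models with multi-index models. arXiv:2411.13083, 2024.

\bibitem{KPR} V.~Kolmogorov, T.~Pock, and M.~Rol\'{\i}nek. Total variation on a tree. arXiv:1502.07770, 2015.

\bibitem{KRS} R.~Kyng, A.~Rao, and S.~Sachdeva. Fast, provable algorithms for isotonic regression in all $\ell_p$-norms. arXiv:1507.00710, 2015.

\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23:166--204, 1981.

\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{Proc. 55th IEEE Symposium on Foundations of Computer Science}, pages 166--175, 2014.

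\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26:362--391, 1983.

\bibitem{Stout} Q.~F. Stout. Unimodal regression via prefix isotonic regression. \emph{Computational Statistics and Data Analysis}, 53:289--297, 2008.

\end{thebibliography}

\end{document}
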